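\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bM}{\overline M}
\newcommand{\bn}{\bar\nabla}
\newcommand{\f}{\mathfrak}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\odd}{\mathfrak g^{\rm odd}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\grad}{grad}

\title[Hopf hypersurfaces of Hermitian symmetric spaces]{On Hopf hypersurfaces of Hermitian symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

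\begin{document}

\begin{abstract}
We classify the Hopf hypersurfaces of all Hermitian symmetric spaces of noncompact type, locally on an open dense subset and without any curvature assumption. Apart from cylinders over curves, they are level sets of explicit products built from Legendrian submanifolds, involutions and envelopes of horospheres. We prove that those with constant principal curvatures are open parts of homogeneous hypersurfaces, and we list them. In each irreducible space of rank at least two, we show that the compact Hopf hypersurfaces form, up to congruence, a single one-parameter family of spheres.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

A Hermitian symmetric space $\bM$ of noncompact type is a bounded symmetric domain with an invariant K\"ahler metric. The simplest ones are the complex hyperbolic space $\C H^m$ and the complex hyperbolic quadric $Q^{m*}$. Besides its complex structure $J$, such a space carries a parallel Jordan triple product, and it admits a Riemannian submersion $\pi:\bM\to B$ onto each of its holomorphic boundary components $B$. We call these maps \emph{boundary projections}, and count the identity among them. See \cite{Lo,Sa} for background.

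A real hypersurface $M$ of $\bM$ with unit normal $N$ and shape operator $S$ is a \emph{Hopf hypersurface} if its Reeb vector field $\xi=JN$ satisfies $S\xi=\alpha\xi$. The function $\alpha$ is the \emph{Reeb function}. In rank one, Hopf hypersurfaces are well understood. Cecil and Ryan \cite{CR} described them in $\C P^m$ as tubes around complex submanifolds, and Montiel \cite{Mo} did so in $\C H^m(-4)$ when $|\alpha|>2$. For $|\alpha|<2$, Ivey and Ryan \cite{IR} and Ivey \cite{Iv} obtained them from pairs of Legendrian submanifolds of the sphere at infinity. A twistor construction covering all values of $\alpha$ is due to Cho, Kimura and Ortega \cite{CKO}. Kimura \cite{Ki} and Berndt \cite{B1} classified the Hopf hypersurfaces with constant principal curvatures, and Borisenko \cite{Bo} proved that the compact, generically immersed ones in $\C H^m$, $m\ge2$, are geodesic spheres.

In higher rank, the known classifications impose further conditions, such as an isometric Reeb flow or the contact condition, and mostly concern spaces of rank two; see \cite{BS,LL,Su}. Berndt \cite{B2} found Levi-flat homogeneous Hopf hypersurfaces in $Q^{m*}$. Li, Tamaru and Yao \cite{LTY} asked for the classification of the Hopf hypersurfaces of $Q^{m*}$ with constant principal curvatures. They obtained it for at most two principal curvatures, and found the possible values and multiplicities when there are three or four. Their question is a part of the following one.

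\vskip2mm
\noindent{\bf Problem} Determine all Hopf hypersurfaces of the Hermitian symmetric spaces of noncompact type. Which have constant principal curvatures, and which are compact?
\vskip2mm

The main new difficulty in higher rank is that neither $\alpha$ nor the orbit type of $N$ need be constant. We show that a Hopf hypersurface is nevertheless assembled from finitely many functions $r_i$, which we call \emph{Hopf functions}, whose level sets have constant Reeb function. Each Hopf function is elliptic, hyperbolic or parabolic, and accordingly we attach to it
\begin{equation}\label{eq:mu}
\mu(r)=\cosh2r,\qquad \mu(r)=\sinh2r\qquad\text{or}\qquad\mu(r)=\exp(2r).
\end{equation}
There are three explicit constructions. \emph{Legendre functions} come from Legendrian submanifolds of the adjoint variety (Example \ref{ex:leg}). \emph{Radial functions} are the singular values of the vector distance to the fixed set of a holomorphic or antiholomorphic involution (Example \ref{ex:rad}). \emph{Horospherical functions} are envelopes of Busemann functions, and each of their centres $z$ determines a boundary projection $\pi_z$ (Example \ref{ex:hor}). Our main result says that these suffice.

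\begin{theorem}\label{thm:1}
Let $M$ be a Hopf hypersurface of a Hermitian symmetric space $\bM$ of noncompact type. Then every point of an open dense subset of $M$ has a neighbourhood which is an open part of one of the following hypersurfaces.
\begin{enumerate}
\item[(1)] The preimage of a curve under a boundary projection $\bM\to\C H^1$.
\item[(2)] A level set of
$$
\prod_i\mu_i(r_i)^{n_i},\qquad n_i=|\grad r_i|^{-2},
$$
or of $r_1$ if there is only one function, where the $r_i$ are chosen as follows. Take a boundary projection $\bM\to B_1\times\dots\times B_l$, $l\ge0$. From each $B_j$, pull back either one Legendre function or a family of radial functions of one involution. Then add at most one horospherical function, such that the functions already chosen are constant along the fibres of $\pi_z$ for each of its centres $z$.
\end{enumerate}
Conversely, all these hypersurfaces are Hopf.
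\end{theorem}

For constant principal curvatures we obtain the analogue of Berndt's theorem in every rank.

\begin{theorem}\label{thm:2}
Let $M$ be a connected Hopf hypersurface with constant principal curvatures in a Hermitian symmetric space $\bM$ of noncompact type. Then $M$ is an open part of one of the following homogeneous Hopf hypersurfaces:
\begin{enumerate}
\item[(1)] an orbit of one of the $2^{\operatorname{rank}\bM}-1$ solvable groups of Example \ref{ex:solv};
\item[(2)] the preimage of a geodesic under a boundary projection $\bM\to\C H^1$;
\item[(3)] the preimage, under a boundary projection $\bM\to B$, of a tube around $\Sigma\subset B$, where $(B,\Sigma)$ is listed in Example \ref{ex:tube}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:3}
Let $\bM$ be an irreducible Hermitian symmetric space of noncompact type and rank at least two. Then every compact connected immersed Hopf hypersurface of $\bM$ is one of the embedded spheres $\prod_j\cosh2t_j=c$ of Example \ref{ex:sph}.
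\end{theorem}

\begin{remark}
The proper boundary components of $Q^{m*}$, $m\geq3$, are points and copies of $\C H^1$. Thus for $Q^{m*}$ the list in Theorem \ref{thm:2} consists of Examples 3.1--3.10 of \cite{LTY}, which answers the question asked there. In the domain of complex matrices with $ZZ^*<I$, the spheres of Theorem \ref{thm:3} centred at $0$ are given by $\det(I+ZZ^*)=c\det(I-ZZ^*)$. They are not geodesic spheres, and their Reeb function is not constant.
\end{remark}

\begin{remark}
The proof shows that $\xi\alpha=0$ outside case (1) of Theorem \ref{thm:1}. For complex Grassmannians of rank two, this identity was studied by Lee and Loo \cite{LL}. Theorem \ref{thm:1} is local because the data in it are only smooth; we do not discuss how pieces of different kinds can be joined.
\end{remark}

\begin{remark}
Example \ref{ex:leg} extends to higher rank the constructions of \cite{CKO,Iv,IR,Mo}. Preimages under boundary projections are canonical extensions in the sense of \cite{BT3,DV}. The homogeneous examples belong to the classes studied by Berndt and Tamaru \cite{BT1,BT2,BT3}. Lemma \ref{lem:cartan} rests on a Cartan type identity with complex focal radii, as in Koike \cite{Koi}, which we prove by the classical focal argument (cf.\ \cite{No}).
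\end{remark}

Section \ref{sect:2} contains the algebraic background and the basic equations. Section \ref{sect:3} introduces Hopf functions and the examples. In Section \ref{sect:4} we decompose a Hopf hypersurface into Hopf functions, prove a rigidity result for these, and derive Cartan's formula. The three theorems are proved in Section \ref{sect:5}.

\section{Preliminaries}\label{sect:2}

\subsection{Hermitian symmetric spaces of noncompact type}~

Let $\bM=G/K$, where $G$ is the identity component of the isometry group. The space may be reducible, with arbitrarily scaled factors. For $x\in\bM$ let $\f g=\f k_x\oplus\f p_x$ be the Cartan decomposition and $\theta_x$ the Cartan involution. We identify $T_x\bM$ with $\f p_x$, so that all tangent vectors are elements of $\f g$. The metric extends to a nondegenerate invariant form $\ip{\,}{}$ on $\f g$. The connected subgroup with Lie algebra $\f h$ is denoted by $G_{\f h}$. The facts recalled without proof in this subsection and the next can be found in \cite{Lo,Sa}.

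The Jordan triple product $\{X,Y,Z\}$ is parallel, complex linear and symmetric in $X,Z$, and antilinear in $Y$. It satisfies
$$
\bar R(X,Y)Z=-[[X,Y],Z]=\{Y,X,Z\}-\{X,Y,Z\}.
$$
The operators $D_X=\{X,X,\cdot\}$ and $Q_X=\frac12\{X,\cdot,X\}$ are symmetric. A vector $e\ne0$ is a \emph{tripotent} if $D_ee=2e$. Two tripotents are \emph{orthogonal} if $D_ee'=0$, and $e$ is \emph{minimal} if it is not a sum of two orthogonal tripotents. Every $X\neq0$ has a unique \emph{spectral decomposition} $X=\sum a_ie_i$ with orthogonal tripotents $e_i$ and \emph{singular values} $0<a_1<\dots<a_s$. The $e_i$ are odd polynomials in $X$.

For a tripotent $e$, the operator $D_e$ has eigenspaces $V_j=V_j(e)$, $j=0,1,2$. We have $V_2=A\oplus JA$, where $A=A(e)$ is the fixed space of $Q_e$. It is a Euclidean Jordan algebra with unit $e$, and $A^0=A\ominus\R e$ vanishes exactly when $e$ is minimal. The Jacobi operator $\bar R_e=\bar R(\cdot,e)e$ equals $0,-1,-4$ on $A\oplus V_0$, $V_1$, $JA$. Tripotents form finitely many $K$-orbits, so a field of tripotents has constant length and
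\begin{equation}\label{eq:tan}
\bn_Xe\in JA\oplus V_1.
\end{equation}
Put $k=\frac12[e,Je]$. Then $\ad k=-JD_e$ on $\f p_x$, and $\f s(e)=\operatorname{span}\{e,Je,k\}\cong\f{sl}_2(\R)$. Let $\f g^j$, $|j|\le2$, be the eigenspaces of $\ad e$, and put $\odd=\f g^{-1}\oplus\f g^1$.

Let $e_1,\dots,e_s$ be orthogonal tripotents, and write $A_i=A(e_i)$, $\f s_i=\f s(e_i)$. The $\f s_i$ commute. If $\f l$ is the centralizer of their sum, the isotypic decomposition of $\f g$ is
\begin{equation}\label{eq:iso}
\f g=\f l\oplus\bigoplus_{i\ge1}\f g_{ii}\oplus\bigoplus_{0\le i<j}\f g_{ij},\qquad \f g_{ii}=\f s_i\otimes A_i,\quad e_i\otimes a=a.
\end{equation}
Here $\f g_{0i}$ is a multiple of the standard module $\R^2$ of $\f s_i$, and for distinct $i,j\ge1$ the space $\f g_{ij}=\f g_{ji}$ is a multiple of the module $\R^2\otimes\R^2$ of $\f s_i\oplus\f s_j$. The Peirce spaces are $V_{ij}=\f g_{ij}\cap\f p_x$ and $V_{00}=\f l\cap\f p_x$. For distinct $i,j\ge1$ we have
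$$
V_{ij}=V_1(e_i)\cap V_1(e_j)=A_{ij}\oplus JA_{ij},\qquad A_{ij}\subset A(e_i+e_j),\quad JA_{ij}\subset A(e_i-e_j).
$$
This space is nonzero exactly when $e_i$ and $e_j$ have nonzero components in a common irreducible factor.

For a single tripotent we write $\odd=\R^2\otimes U$. The form on $\odd$ is the product of the area form and a symplectic form on $U$. By equivariance, $Y\otimes a\in\f s(e)\otimes A$ acts on $\odd$ as $Y\otimes L_a$ for an endomorphism $L_a$ of $U$.

\begin{lemma}\label{lem:alg}
{\rm(1)} If $e$ is not minimal, then $L_a$ is invertible for some $a\in A^0$.

{\rm(2)} If $e_i$ is minimal and $0\ne X\in A_{ij}$, then $(\ad X)^2$ is a positive scalar on $\f g_{0i}$.
\end{lemma}
\begin{proof}
Write $a\in A$ as $\sum t_jc_j$ with orthogonal tripotents of sum $e$. On each joint eigenspace of the $\ad c_j$ in $\odd$, exactly one of them is nonzero, and it equals $\pm1$. So $L_a$ is invertible if all $t_j\ne0$, which gives (1). Also $(\ad a)^2=\ad e\circ\ad(a^2)$ on $\odd$. Apply this to $e=e_i+e_j$ and $a=X$. Since $X^2\in\R e_i\oplus A_j$ and $\ip{X^2}{e_i}=\frac12|X|^2$, we get (2).
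\end{proof}

\subsection{Boundary projections}~

Let $c\in T_x\bM$ be a tripotent and $z=\lim_{t\to\infty}\exp_x(tc)$ the corresponding point at infinity. The vectors of length $|c|$ pointing to $z$ form a field $c_z$ of tripotents. The stabilizer of $z$ has the parabolic Lie algebra $\f q_z=\f g^0\oplus\f g^1\oplus\f g^2$, graded by any $c_z(y)$. Every proper parabolic subalgebra lies in some $\f q_z$.

The boundary projection $\pi_z:\bM\to B_z$ is a Riemannian submersion with horizontal distribution $V_0(c_z)$. The leaves of this distribution are totally geodesic, and $\pi_z$ maps them onto $B_z$ by holomorphic isometries. Every element of the identity component of the isometry group of $B_z$ lifts to $\bM$, and the lifts of the identity are transitive on the fibres. Hence a hypersurface of $B_z$ is Hopf if and only if its preimage is, and preimages of homogeneous hypersurfaces are homogeneous. Products and compositions of boundary projections are boundary projections, and so are the projections onto factors. Boundary components of an irreducible space are irreducible or points. Since $\f q_z\cap\f p_y=A(c_z)\oplus V_0(c_z)$, a tripotent $e$ satisfies
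\begin{equation}\label{eq:desc}
\f s(e)\subset\f q_z\quad\Longrightarrow\quad e\text{ is horizontal for }\pi_z.
\end{equation}
We shall produce parabolic subalgebras by the following variant of a standard criterion.

\begin{lemma}\label{lem:cois}
Let $\f t\subsetneq\f g$ be a subalgebra with $\f t^\perp\subset\f t$. Then its normalizer $[\f t,\f t^\perp]^\perp$ is a proper parabolic subalgebra.
\end{lemma}
\begin{proof}
The ideal $\f t^\perp$ of $\f t$ is isotropic. It is therefore solvable, because the form is positive on the neutral element of any $\f{sl}_2$-triple in $\f g_\C$. So $\f u=[\f t,\f t^\perp]$ is a subalgebra of nilpotent elements. By invariance of the form, the normalizer of $\f t$ is $\f u^\perp$, and it normalizes $\f u$. By the theorem of Borel and Tits \cite{BoT}, there is a parabolic subalgebra $\f q$ containing the normalizer of $\f u$ whose nilradical $\f q^\perp$ contains $\f u$. Thus $\f u^\perp\subset\f q\subset\f u^\perp$. Finally $\f q\ne\f g$, since $\f g$ has no nonzero solvable ideal.
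\end{proof}

\subsection{Real hypersurfaces}~

All hypersurfaces are smooth. Our sign conventions are $SX=\bn_XN$ and $\xi=JN$. Let $\eta=\ip\cdot\xi$ and $\mathcal C=\ker\eta$. For a Hopf hypersurface put $\rho=\xi\alpha$. We write $D,Q$ for the compressions of $D_N,Q_N$ to $\mathcal C$, that is, their restrictions followed by orthogonal projection.

\begin{lemma}\label{lem:basic}
On a Hopf hypersurface,
\begin{equation}\label{eq:dalpha}
d\alpha=\rho\,\eta+2\ip{D_NN}{\cdot},
\end{equation}
and the following identities hold on $\mathcal C$:
\begin{gather}
\alpha(JS+SJ)=2SJS+2JD,\label{eq:hopf}\\
\rho(JS+SJ)+4[Q,S]=0,\qquad \nabla_\xi S=\tfrac\alpha2[J,S]-2JQ.\label{eq:second}
\end{gather}
Moreover, $S$ commutes with $D$ and $Q^2$.
\end{lemma}
\begin{proof}
We have $\alpha\eta=\ip{\bn N}{JN}$ and $\bar R(N,JN)=2JD_N$. Exterior differentiation gives
$$
(d\alpha\wedge\eta+\alpha\,d\eta)(X,Y)=2\ip{JD_NX}Y+2\ip{JSX}{SY},
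$$
where $d\eta(X,Y)=\ip{JSX}Y-\ip{JSY}X$. This yields \eqref{eq:dalpha} and \eqref{eq:hopf}. Since $\bn_X(D_NN)=2(D_N+Q_N)SX$, the exterior derivative of \eqref{eq:dalpha} gives the first identity of \eqref{eq:second}.

The Reeb flow preserves $\eta$. A section $X$ of $\mathcal C$ commuting with $\xi$ satisfies $\bn_\xi X=JSX$ and $\bn_\xi\bn_\xi X=\bar R(\xi,X)\xi+\bn_X(\alpha J\xi)$. The component in $\mathcal C$ is $J\nabla_\xi S+JSJS=D+2Q-\alpha S$. With \eqref{eq:hopf}, this is the second identity.

Equation \eqref{eq:hopf} says that $(J(S-\frac\alpha2))^2=D-\frac{\alpha^2}4$. As $D$ commutes with $J$, it commutes with $S$. Finally, $(4Q+\rho J)S=S(4Q-\rho J)$ and $(4Q\pm\rho J)^2=16Q^2-\rho^2$.
\end{proof}

\section{Canonical examples of Hopf hypersurfaces}\label{sect:3}

For the three functions \eqref{eq:mu} put $\beta=4\mu/\mu'$. Thus $\beta(r)$ equals $2\coth2r$ (with $r>0$), $2\tanh2r$ or $2$ in the \emph{elliptic}, \emph{hyperbolic} and \emph{parabolic} case respectively. In all cases $\beta'=4-\beta^2$.

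\begin{definition}
A function $r$ on a connected open subset of $\bM$ is a \emph{Hopf function} if there is a field of tripotents $e$ such that
$$
\grad r=e/n,\quad n=|e|^2,\qquad\bn_{Je}e=\beta(r)Je.
$$
A \emph{Hopf system} is a family $r_1,\dots,r_s$ of Hopf functions whose tripotents $e_i$ are pairwise orthogonal; if $s\ge2$, its hyperbolic members are required to be positive. Its \emph{leaves} are the level sets of $F=\sum n_i\log\mu_i(r_i)$, or of $r_1$ if $s=1$.
\end{definition}

\begin{lemma}\label{lem:leaf}
The leaves of a Hopf system are Hopf hypersurfaces.
\end{lemma}
\begin{proof}
This is clear for $s=1$. The operator $S_i=\bn e_i$ is symmetric, so by \eqref{eq:tan} it vanishes on $A_i\oplus V_0(e_i)$. Since $\grad F=\sum4e_i/\beta_i$, we get $\bn_{Je_i}\grad F=4Je_i$ for every $i$.
\end{proof}

Functions on $B_z$ form a Hopf system if and only if their pullbacks do. For a tripotent $e\in T_o\bM$ and $\beta=\beta(r)$ we put
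\begin{equation}\label{eq:h}
h=Je-\tfrac\beta2k,\quad h'=k-\tfrac\beta2Je,\qquad\text{so that}\quad[e,h]=2h',\quad[e,h']=2h.
\end{equation}
The orthogonal complement of $h$ in $\f s(e)$ is $h^\perp=\operatorname{span}\{e,h'\}$. In the three cases,
\begin{equation}\label{eq:hr}
\Ad(\exp re)h\ \text{ is a multiple of }\ k,\quad Je,\quad Je-k.
\end{equation}
If $g(t)$ is a curve in $G$ with $g(0)=1$ and $\dot g(0)=Y=Y_{\f k}+Y_{\f p}$, the field $g(t)_*e$ along $g(t)o$ has covariant derivative $[Y_{\f k},e]$ at $t=0$, and
\begin{equation}\label{eq:contact}
2\ip Y{h'}=\ip{[Y_{\f k},e]-\beta Y_{\f p}}{Je}.
\end{equation}

\begin{example}[Legendre functions]\label{ex:leg}
Let $\bM$ be irreducible, and let $\mathcal Z\subset\mathbb P(\f g_\C)$ be the adjoint variety, the projectivized orbit of a long root vector. It is a complex contact manifold, whose contact hyperplane at $[E]$ is induced by $\{[Y,E]:\ip YE=0\}$. Its real points form a contact manifold $\mathcal Z_\R$.

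Choose the elliptic or the hyperbolic case. Let $\mathcal T$ be the manifold of triples $(x,e,r)$, where $e\in T_x\bM$ is a minimal tripotent and $r$ lies in the domain of $\beta$. The vectors $E_\pm=h'\pm\sqrt{1-\beta^2/4}\;e$ are the nilpotent eigenvectors of $\ad h$ in $\f s(e)_\C$. Define
$$
\Psi=[E_+]:\mathcal T\to\mathcal Z\quad\text{(elliptic)},\qquad
\Psi=([E_+],[E_-]):\mathcal T\to\mathcal Z_\R\times\mathcal Z_\R\quad\text{(hyperbolic)}.
$$
This map is equivariant. The stabilizer of a value has Lie algebra $\f l\oplus\R h$, whose codimension $2+\dim\odd$ is the real dimension of the target. So $\Psi$ is a submersion.

Let $\mathcal L$ be a complex Legendrian submanifold of $\mathcal Z$, respectively a product of two Legendrian submanifolds of $\mathcal Z_\R$. Its codimension $2+\dim V_1$ equals the fibre dimension of $\mathcal T\to\bM$. Wherever $\Psi^{-1}(\mathcal L)$ is the graph of a section $x\mapsto(x,e(x),r(x))$, we call $r$ a \emph{Legendre function}.

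To see that $r$ is a Hopf function, write a curve in $\mathcal T$ as $(g\exp(\tau e)o,\Ad(g)e,r_0+\tau)$, with $g(0)=1$, $\tau(0)=0$. By \eqref{eq:hr}, its image under $\Psi$ is $\Ad(g)\Psi(o,e,r_0)$. This is tangent to the contact distributions if and only if $\dot g(0)\perp e,h'$. By \eqref{eq:contact}, this means $n\dot r=\ip{\dot x}e$ and $\ip{\bn_{\dot x}e}{Je}=\beta\ip{\dot x}{Je}$. For a section, these are exactly the equations of a Hopf function.
\end{example}

\begin{example}[Radial functions]\label{ex:rad}
Let $\sigma$ be a holomorphic or antiholomorphic involutive isometry of $\bM$ with fixed set $\Sigma$. Every point is uniquely $x=\exp_yv$ with $y\in\Sigma$ and $v\perp\Sigma$. A \emph{family of radial functions} consists of smooth functions $r_1,\dots,r_s$ on a connected open set, no two of which agree on an open subset, such that each $r_i(x)$ is a singular value of $v$. It is a Hopf system, elliptic if $\sigma$ is holomorphic and hyperbolic otherwise.

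By continuity it suffices to check this for the full family, at points near which the spectral decomposition $v=\sum r_ie_i$ is smooth. The $e_i$ are normal to $\Sigma$, being odd polynomials in $v$; extend them parallelly along $\exp_y(tv)$. A variation of $(y,v)$ gives a Jacobi field $Y$ for which $\ip Y{e_i}$ is affine, vanishes at $0$ and has slope $n_i\dot r_i$. Hence $\grad r_i=e_i/n_i$. On each disc factor of the totally geodesic polydisc $\exp_y(\sum\C e_i)$, the map $\sigma$ is the reflection in a point, respectively in a geodesic. When the $i$-th disc is scaled to curvature $-4$, the function $r_i$ is the distance to this point or geodesic. This gives the required value of $\bn_{Je_i}e_i$.
\end{example}

\begin{example}[Horospherical functions]\label{ex:hor}
Consider the $G$-orbit of a point at infinity defined by a tripotent of squared length $n$. It carries the \emph{canonical distribution} $(\f g^{-1}+\f q_z)/\f q_z$, the grading being that of $c_z$. Let $b_z$ be the Busemann function with $\grad b_z=-c_z/n$ which vanishes at a fixed base point. Take a submanifold $Z$ of the orbit tangent to the canonical distribution, and a function $\varphi$ on $Z$. If $z(x)$ is a critical point of $z\mapsto b_z(x)+\varphi(z)$ depending smoothly on $x$, we call
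$$
r(x)=b_{z(x)}(x)+\varphi(z(x))
$$
a \emph{horospherical function} with \emph{centres} $z(x)$.

Its gradient is $e/n$ with $e(x)=-c_{z(x)}(x)$. Write $e$ along a curve as $g(t)_*e$. The condition on $Z$ says that $\dot g(0)$ is orthogonal to the $(-2)$-eigenspace of $\ad e$, which contains $h'=k-Je$. By \eqref{eq:contact}, $r$ is a parabolic Hopf function.
\end{example}

Next come the homogeneous and the compact examples. Let $\f g=\f k\oplus\f a\oplus\f n$ be an Iwasawa decomposition at $o$. The restricted root system of each irreducible factor has type $C$ or $BC$. Let $c_1,\dots,c_p$, $p=\operatorname{rank}\bM$, be the coroots of the long positive roots of the factors. They are orthogonal minimal tripotents, and the tripotents in $\f a$ are the nonzero sums $\sum\epsilon_jc_j$ with $\epsilon_j\in\{0,\pm1\}$.

\begin{example}\label{ex:solv}
For $\emptyset\ne I\subset\{1,\dots,p\}$ let $c_I=\sum_{j\in I}c_j$. The orbits of the connected group with Lie algebra $(\f a\ominus\R c_I)\oplus\f n$ are level sets of a parabolic Hopf function. Indeed, let $e=-\sum\epsilon_jc_j$, extended to a field invariant under $G_{\f a\oplus\f n}$. It is a gradient field. Since $Jc_j+\frac12[c_j,Jc_j]\in\f n$, we have $\bn_{Jc_j}e=2\epsilon_jJc_j$. So $\bn_{Je}e=2Je$ if and only if all $\epsilon_j\in\{0,1\}$.
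\end{example}

\begin{example}\label{ex:tube}
In the table, $\mathrm I_{p,q}$, $\mathrm{II}_m$, $\mathrm{III}_m$ are the domains of rectangular, skew-symmetric and symmetric matrices. The usual isomorphisms in low dimensions are understood.
$$
\begin{tabular}{|l|l|}
\hline
$B$ & $\Sigma$\\ \hline
$\C H^m$, $m\ge1$ & $\C H^j$ ($0\le j<m$); $\R H^m$\\ \hline
$\mathrm I_{p,q}$, $2\le p\le q$ & $\mathrm I_{p-1,q}$; $\mathrm I_{p,q-1}$; $\mathbb HH^{q/2}$ ($p=2$, $q$ even); $\mathrm{III}_3$ ($p=q=3$)\\ \hline
$\mathrm{II}_m$, $m\ge5$ & $\mathrm{II}_{m-1}$\\ \hline
$\mathrm{III}_m$, $m\ge3$ & $\C H^1\times\mathrm{III}_{m-1}$\\ \hline
$Q^{m*}$, $m\ge3$ & $Q^{m-1*}$; $\R H^m$; $\C H^{m/2}$ ($m$ even)\\ \hline
$E_6^{-14}/Spin_{10}U_1$ & $\mathbb OH^2$\\ \hline
$\C H^m\times\C H^m$, $m\geq1$ & the graph of an isometry between the factors\\ \hline
\end{tabular}
$$
For irreducible $B$, these are the fixed sets of the involutions whose normal space has rank one as a Lie triple system. They are read off from Berger's classification, for which see the tables in \cite[\S3.4]{Ko}. The rank condition also holds in the last row. It implies that the components of the tubes around $\Sigma$ are homogeneous (cf.\ \cite{BT2}), and that each normal vector has only one singular value. Thus the tubes are level sets of a radial function.
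\end{example}

\begin{example}\label{ex:sph}
Let $\bM$ be irreducible. The $K$-invariant function with $\Phi_o(\exp_o\sum t_jc_j)=\prod_j\cosh2t_j$ is smooth and proper, and has positive derivative along the geodesics leaving $o$. So $\{\Phi_o=c\}$, $c>1$, is an embedded sphere. An open dense part of it is a leaf of the system of all radial functions of the symmetry at $o$. Hence it is a Hopf hypersurface.
\end{example}

\section{The Reeb function, rigidity and Cartan's formula}\label{sect:4}

\subsection{The Reeb function and the associated Hopf system}~

\begin{proposition}\label{prop:reeb}
Every point of an open dense subset of a Hopf hypersurface $M$ has a neighbourhood on which one of the following holds.
\begin{enumerate}
\item[(1)] $N$ is a multiple of a minimal tripotent, and $SJ+JS=0$ on $\mathcal C$.
\item[(2)] $\rho=0$, and $M$ lies in a leaf of a Hopf system with at most one parabolic member. For a choice of $N=\sum a_ie_i$ with $\alpha\ge0$, the tripotents of the system along $M$ are the spectral tripotents $e_i$, and $\beta_i=\alpha/a_i$.
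\end{enumerate}
\end{proposition}
\begin{proof}
We work on a small open set where the spectral decomposition of $N$ is smooth and $\rho$ vanishes identically or nowhere. Put $n_i=|e_i|^2$, $b_i=a_i^2$ and $\vartheta_i=\ip\cdot{e_i}/n_i$, so that $\sum n_ib_i=1$. By \eqref{eq:tan},
\begin{equation}\label{eq:da}
da_i=\vartheta_i\circ S,\qquad S=0\ \text{ on }\ V_{00}\oplus\textstyle\bigoplus A_i^0.
\end{equation}
If $s=1$, then $d\alpha=\rho\eta$ by \eqref{eq:dalpha}. If moreover $\rho\ne0$, then $\mathcal C$ is integrable, so $SJ+JS=0$ on $\mathcal C$. Then \eqref{eq:hopf} and \eqref{eq:da} force $A_1^0=0$, and (1) holds. In Steps 1--3 we assume $s\ge2$.

\smallskip
{\bf Step 1: invariant complex lines.} Let $\f e=\sum\R e_i$ and define $\Lambda e_i=b_ie_i$. The compression of $\Lambda$ to $\f e\ominus\R N$ has $s-1$ simple eigenvalues, which strictly interlace the $b_i$. Let $q$ be one of them and $v$ a unit eigenvector. Then
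$$
\Lambda v=qv+\gamma N,\quad\gamma\neq0,\qquad\vartheta_i(v)=\frac{\gamma a_i}{b_i-q},\qquad\sum_i\frac{n_ib_i}{b_i-q}=0.
$$
On $\C v$ we have $D=2q$, $Qv=qv$ and $QJv=-qJv$. Put $b_0=0$. On $V_{ij}$, $i<j$, we have $D^2-4Q^2=(b_i-b_j)^2\ne0$. On $V_{00}$ and on $V_{ii}\ominus\C e_i$, the operator $D$ equals $0$ and $2b_i$. Hence $\C v$ is a joint eigenspace of $D$ and $Q^2$, and $S$ preserves it by Lemma \ref{lem:basic}. Write
$$
Sv=(t+u)v+wJv,\qquad SJv=wv+(t-u)Jv.
$$
Since $\bn_\xi N=\alpha JN$, the functions $b_i,q,\gamma$ are constant along $\xi$, and $\bn_\xi v=\alpha Jv$. Now \eqref{eq:hopf} and \eqref{eq:second} give
\begin{gather}
u^2+w^2+\alpha t=t^2+2q,\qquad\rho t=4qw,\label{eq:blk}\\
\xi t=0,\qquad\xi u=\alpha w,\qquad\xi w=-\alpha u-2q.\label{eq:ode}
\end{gather}
Every vector of $\C v$ extends to a field $X=X_1v+X_2Jv$ commuting with $\xi$, because this condition reads $\bn_\xi X=JSX$. By \eqref{eq:dalpha} and $X\rho=\xi(X\alpha)$,
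\begin{equation}\label{eq:var}
X\alpha=4\gamma X_1,\qquad X\rho=-4\gamma\big(wX_1+(t-u-\alpha)X_2\big).
\end{equation}

{\bf Step 2: $\rho=0$.} Suppose that $\rho\ne0$. If $t$ vanished at a point, then along its Reeb orbit $t=w=0$, so $u$ and $\alpha u=-2q\neq0$ would be constant. This is impossible, so $t\ne0$ and $w\ne0$. Put $\kappa=4q/t$ and $m=\kappa u$. By \eqref{eq:blk} and \eqref{eq:ode},
\begin{equation}\label{eq:energy}
\rho=\kappa w,\qquad m=\tfrac12\alpha^2+\lambda,\qquad\rho^2+m^2+2\nu\alpha=\mathcal E,
\end{equation}
where $\lambda$, $\nu=2q\kappa$ and $\mathcal E=16q^2+2q\kappa^2$ are constant along $\xi$. On each Reeb orbit, \eqref{eq:energy} expresses $\rho^2$ as a quartic polynomial in the nonconstant function $\alpha$. So $\lambda,\nu,\mathcal E$ do not depend on the choice of $q$, and every $q$ satisfies
\begin{equation}\label{eq:cubic}
\nu^2=2\mathcal Eq-32q^3.
\end{equation}

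For $X$ as above put $\ell=2\gamma\ip{SX}v$. By \eqref{eq:da}, $Xb_i=\ell b_i/(b_i-q)$, so $\ell$ is constant along $\xi$. Equation \eqref{eq:blk} gives $w^2-\alpha u-2q=(t+u)(t-u-\alpha)$. Using this and \eqref{eq:var}, we find
$$
2\rho X\rho+2(m\alpha+\nu)X\alpha=-4\ell\kappa(t-u-\alpha)=-4\ell(4q-m-\kappa\alpha).
$$
Therefore the derivative of \eqref{eq:energy} along $X$ is
$$
X\mathcal E+16q\ell=2m(X\lambda+2\ell)+2\alpha(X\nu+2\kappa\ell).
$$
Along a Reeb orbit, the functions $1,\alpha,m$ are linearly independent and their coefficients here are constant. Hence
\begin{equation}\label{eq:Xnu}
X\nu=-\ell\nu/q,\qquad X\mathcal E=-16q\ell.
\end{equation}
Put $p_j=\sum_in_ib_i^j$. From $p_1=1$ and $\sum n_ib_i/(b_i-q)=0$ we get
$$
X\textstyle\sum n_i\log b_i=-\ell p_0/q,\qquad Xp_2=2\ell,\qquad Xp_3=3\ell(p_2+q).
$$
The distribution $TM\cap\sum\C e_i$ is spanned by $\xi$ and the lines $\C v$, so it is $S$-invariant. The subtriple $\sum\C e_i$ generated by $N$ is therefore parallel along it, and the distribution is integrable. By \eqref{eq:Xnu}, on an integral manifold
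$$
\nu=c\prod b_i^{n_i/p_0},\qquad\mathcal E=4p_2^2-\tfrac{16}3p_3+c'
$$
with constants $c\ne0$ and $c'$. Since $(Jv)a_i=w\vartheta_i(v)$ with $w\ne0$ for every $v$, the point $b=(b_1,\dots,b_s)$ fills an open subset of the hyperplane $p_1=1$ on this manifold.

Taking traces of the compression of $\Lambda$ and of its cube, we obtain
$$
\textstyle\sum q=\sum b_i-p_2,\qquad\sum q^3=\sum b_i^3-3p_4+3p_2p_3-p_2^3.
$$
So the sum of \eqref{eq:cubic} over all $q$ shows that $(s-1)\nu^2$ equals $24p_2^3$ plus a polynomial in $b$ of degree at most five. Restrict this identity to a line in the hyperplane, with affine parameter $\tau$, and take logarithmic derivatives. Both sides become rational functions. As $\tau\to\infty$, the right side is asymptotic to $6/\tau$, and the left side to $d/\tau$ with $d\le2$. This contradiction proves $\rho=0$.

\smallskip
{\bf Step 3: the functions $r_i$ on $M$.} Now $w=0$ by \eqref{eq:blk}, $\alpha u=-2q$ by \eqref{eq:ode}, and $t-u=\alpha$ by \eqref{eq:var}. We may thus assume $\alpha>0$, and
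$$
S=\alpha\ \text{ on }J\f e,\qquad Sv=(\alpha-4q/\alpha)v.
$$
Put $\beta_i=\alpha/a_i$. We have $v\alpha=4(b_i-q)\vartheta_i(v)/a_i$ and $va_i=(\alpha-4q/\alpha)\vartheta_i(v)$, while $d\alpha$ and $da_i$ vanish on the vectors orthogonal to $\f e$. It follows that $d\beta_i=(4-\beta_i^2)\vartheta_i$.

On a smaller open set, each $\beta_i-2$ is positive, negative or identically zero. The last case occurs at most once, since the $a_i$ are distinct. In the first two cases define $r_i>0$ by $\beta_i=2\coth2r_i$ or $\beta_i=2\tanh2r_i$; then $dr_i=\vartheta_i$. We have $\sum n_i\vartheta_i/\beta_i=\ip N\cdot/\alpha=0$ on $TM$. So $F=\sum n_i\log\mu_i(r_i)$ is constant if the last case does not occur. If it occurs, we define the remaining, parabolic, function by $F=0$, and again $dr_i=\vartheta_i$.

\smallskip
{\bf Step 4: extension to $\bM$.} We now include the case $s=1$, $\rho=0$. There $\alpha\ge0$ is constant, and we take for $r_1$ a constant with $\beta(r_1)=\alpha/a_1$.

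Extend the $e_i$ parallelly along the normal geodesics, and put $r_i(\exp_x\tau N)=r_i(x)+\tau a_i(x)$. The Jacobi field with $Y(0)=X\in T_xM$ and $Y'(0)=SX$ satisfies $\ip{Y(\tau)}{e_i}=n_i(Xr_i+\tau Xa_i)$. Hence $\grad r_i=e_i/n_i$. As in Lemma \ref{lem:leaf}, $S_i=\bn e_i$ vanishes on $A_i\oplus V_0(e_i)$. Along $M$ we get $\alpha Je_i=SJe_i=a_iS_iJe_i$.

The integral curves of $e_i$ are geodesics transversal to $M$. Along them $S_i'+S_i^2+\bar R_{e_i}=0$, so $Y=S_iJe_i-\beta_i(r_i)Je_i$ satisfies $Y'=-(S_i+\beta_i)Y$. Since $Y$ vanishes on $M$, it vanishes identically, and (2) holds.
\end{proof}

\subsection{Moving frames and rigidity of Hopf systems}\label{sect:4.2}~

Let $r_1,\dots,r_s$ be a Hopf system and $S_i=\bn e_i$. Apply \eqref{eq:hopf} to the level sets of $r_i$. Since $S_i=0$ on $A_i\oplus V_0(e_i)$, we get $\beta_iS_i=4$ on $JA_i^0$. So $S_i$ preserves $V_1(e_i)$, and there
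\begin{equation}\label{eq:V1}
2S_iJS_i-\beta_i(S_iJ+JS_i)+2J=0.
\end{equation}

\begin{lemma}\label{lem:Vij}
The operator $S_i$ preserves $V_{0i}$ and, for $1\le j\ne i$, the spaces $A_{ij}$ and $JA_{ij}$. Suppose that $r_j$ is not parabolic. If $r_i$ is parabolic, then $S_i=1$ on $V_{ij}$. Otherwise $S_i$ has no eigenvalue $\pm1$ on $A_{ij}$.
\end{lemma}
\begin{proof}
By \eqref{eq:tan} for $e_i\pm e_j$ and by symmetry, $S_j=-S_i$ on $A_{ij}$ and $S_j=S_i$ on $JA_{ij}$. For $X\in A_{ij}$, the vector $S_iX=-S_jX=\frac12(S_i-S_j)X$ lies in $V_{ij}$ and is orthogonal to $JA_{ij}$. So $A_{ij}$ is preserved. The same holds for $JA_{ij}$, and hence for $V_{0i}$.

If $X\in A_{ij}$ and $S_iX=\lambda X$, then \eqref{eq:V1} for $i$ and for $j$ gives
$$
(2\lambda-\beta_i)S_iJX=(\beta_i\lambda-2)JX,\qquad(2\lambda+\beta_j)S_iJX=(\beta_j\lambda+2)JX.
$$
If $\beta_i=2$, the first equation gives $\lambda=1$ or $S_iJX=JX$, and by the second each of these implies the other. If $\beta_i\ne\pm2$ and $\lambda=\pm1$, the two equations give $S_iJX=-\lambda JX$ and $S_iJX=\lambda JX$, so $X=0$.
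\end{proof}

Fix a point $o$, and let $M_0$ be the common level set of the $r_i$ through $o$. From now on $e_i,\f s_i,A_i^0,h_i$ and the decomposition \eqref{eq:iso} refer to $o$, unless another point is indicated. Near the identity, the set
$$
\mathcal P=\{g\in G:\ go\in M_0,\ g_*e_i=e_i(go)\text{ for all }i\}
$$
is a submanifold fibring over $M_0$, because the orbit of $\sum_i i\,e_i(x)$ does not depend on $x$. Since $\bn_{e_j}e_i=0$, every $x$ near $o$ has the form $g\exp(\sum\tau_je_j)o$ with $g\in\mathcal P$. By \eqref{eq:hr},
\begin{equation}\label{eq:transport}
\big(e_i,\ \f s_i,\ A_i^0,\ \R h_i\big)(x)=\Ad(g)\big(e_i,\ \f s_i,\ A_i^0,\ \R h_i\big).
\end{equation}

Pull the $S_i$ back to $o$, so that they become functions on $\mathcal P$. The Maurer--Cartan form $\omega=g^{-1}dg$ identifies $T_g\mathcal P$ with
$$
\f w_g=\{Y\in\f g:\ \ip Y{e_i}=0,\ [Y_{\f k},e_i]=S_iY_{\f p}\text{ for all }i\}.
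$$
By the properties of $S_i$ just proved,
\begin{equation}\label{eq:w}
\f w_g=\f l\oplus\f m\oplus W_g,\qquad\f m=\bigoplus_i\big(\R h_i\oplus(h_i^\perp\otimes A_i^0)\big),\qquad W_g=\bigoplus_{0\le i<j}W_{ij},
\end{equation}
where $W_{ij}=W_{ji}=\{X-[e_i,S_iX]:X\in V_{ij}\}\subset\f g_{ij}$ for $i\ge1$, $j\neq i$. Only $W=W_g$ depends on $g$. We have
\begin{equation}\label{eq:W}
W_{ij}^\perp\cap\f g_{ij}=[e_i,W_{ij}],\qquad[h_i,W]\subset W.
\end{equation}
The first relation expresses the symmetry of $S_i$. For the second, drop the index $i$. The operators $\ad e$, $\ad Je$, $\ad k$ anticommute on $\odd$, and so
$$
[h,X-[e,SX]]=\big(\tfrac\beta2JX-JSX\big)-\big[e,JX-\tfrac\beta2JSX\big].
$$
This lies in $W$ precisely by \eqref{eq:V1}.

For $X\in\f w_g$, let $\delta_X:\f w_g\to\f g/\f w_g$ be the derivative of $g\mapsto\f w_g$ in the direction $X$. It vanishes on $\f l\oplus\f m$. It also respects every fixed decomposition of $\f g$ with which all $\f w_g$ are compatible. The Maurer--Cartan equation gives
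\begin{equation}\label{eq:MC}
\delta_XY-\delta_YX+[X,Y]\equiv0\pmod{\f w_g},\qquad X,Y\in\f w_g.
\end{equation}
In particular $\delta_X=-\ad X$ for $X\in\f l\oplus\f m$. We call the system \emph{rigid} if $\delta_X=0$ for all $X\in W_g$ and all $g\in\mathcal P$. We call it \emph{connected} if the graph which joins $i$ and $j$ when $V_{ij}\ne0$ is connected.

Suppose that $r_i$ is not parabolic, and let $W^i=\bigoplus_{j\ne i}W_{ij}\subset\odd(e_i)=\R^2\otimes U$. Let $f_\pm\in\C^2$ be the eigenvectors of $h_i$. By \eqref{eq:W},
\begin{equation}\label{eq:Upm}
W^i_\C=(f_+\otimes U_+)\oplus(f_-\otimes U_-).
\end{equation}
The even part of \eqref{eq:MC} gives $[W^i,W^i]\subset\f w$, which is orthogonal to $h_i^\perp$ and to $h_i\otimes A_i^0$. As $\dim W^i=\dim U$, these two orthogonality relations say that
\begin{equation}\label{eq:lag}
U_\pm\text{ are Lagrangian},\qquad L_aU_\pm\subset U_\mp\quad(a\in A_i^0).
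\end{equation}
Hence $h_i^\perp\otimes A_i^0$ preserves $W$. So if no member is parabolic, then $\delta_X=0$ for $X\in\f m$.

\begin{lemma}\label{lem:rigid}
A connected Hopf system without parabolic members is rigid, unless it consists of one function with minimal tripotent.
\end{lemma}
\begin{proof}
Decompose $W_\C=\bigoplus W(\chi)$ into weight spaces for $h_1,\dots,h_s$. The weights have the form $\pm\varepsilon_i$ or $\pm\varepsilon_i\pm\varepsilon_j$. Extend $\delta$ complex linearly, and let $X\in W(\chi)$ and $Y\in W(\chi')$ with $\chi'\ne\chi$. The three terms of \eqref{eq:MC} have the distinct weights $\chi'$, $\chi$ and $\chi+\chi'$. So $\delta_X$ vanishes on $W(\chi')$. It now suffices to express $W(\chi)$ by linear algebra in terms of the other weight spaces. The signs play no role, so there are three cases.

If $\chi=\varepsilon_i+\varepsilon_j$, then $W(\chi)$ is the symplectic annihilator of $W(\varepsilon_i-\varepsilon_j)$ in its weight space, because $U_+$ is Lagrangian.

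If $\chi=\varepsilon_i$ and $e_i$ is not minimal, then $U_+=L_aU_-$ for a fixed $a$, by \eqref{eq:lag} and Lemma \ref{lem:alg}(1).

Finally, let $\chi=\varepsilon_i$ with $e_i$ minimal. Choose $j\geq1$ with $V_{ij}\ne0$. The isotypic components of \eqref{eq:MC} give $[W_{ij},W_{0i}]\subset W_{0j}$ and $[W_{ij},W_{0j}]\subset W_{0i}$. Take an eigenvector $X_0\in A_{ij}$ of $S_i$, with eigenvalue $\lambda$, and let $Y=X_0-\lambda[e_i,X_0]\in W_{ij}$. By Lemma \ref{lem:Vij} we have $\lambda\ne\pm1$, so $Y$ is a nonzero multiple of $\exp(\tau\ad e_i)X_0$ for some $\tau\in\C$. By Lemma \ref{lem:alg}(2), $(\ad Y)^2$ is invertible on $\f g_{0i}$. Therefore $W_{0i}=[W_{ij},W_{0j}]$.
\end{proof}

\begin{proposition}\label{prop:rad}
Consider a rigid connected Hopf system of positive functions without parabolic members. Near $o$, it is either pulled back by some $\pi_z$, or it is a family of radial functions of an involution $\sigma$. In the second case we may assume that $\sum e_i$ has a nonzero component in every irreducible factor, and $\sigma$, acting on $\f g$, maps each $e_i(x)$ to $-e_i(x)$.
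\end{proposition}
\begin{proof}
If some factor is orthogonal to all $e_i$, the first alternative holds. So assume that none is.

We have $\delta_X=-\ad X_{\f l}$, where $X_{\f l}$ is the component of $X$ in $\f l$. Hence $W_g$ stays in one orbit of $G_{\f l}$, and $g\mapsto W_g$ has constant rank. Let $W=W_1$, let $\f w=\f w_1$, and let $\f l_W$ be the stabilizer of $W$ in $\f l$. The tangent spaces of the fibre through $1$ are the left translates of
$$
\f h=\f l_W\oplus\f m\oplus W.
$$
So $\f h$ is a subalgebra. As $\f l\subset\f w_g$ for all $g$, and $\f h+\f l=\f w$, we have $\mathcal P=G_{\f h}G_{\f l}$ near $1$. The group $G_{\f l}$ fixes $\f s_i$ and preserves $A_i^0$. By \eqref{eq:transport}, for all $x$ near $o$,
\begin{equation}\label{eq:hq}
h_i(x)\in\f h,\qquad A_i^0(x)\subset\f h,\qquad h_i^\perp(x)\subset\f h^\perp.
\end{equation}

We claim that $[\f h^\perp,\f h^\perp]\subset\f h$. Let $\f e=\sum\R e_i$. By \eqref{eq:h}, \eqref{eq:w} and \eqref{eq:W},
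$$
\f w^\perp=\f e+[\f e,\f m+W],\qquad[\f e,\f w^\perp]\subset\f m+W.
$$
An element of $\f l$ stabilizes $W$ if and only if it is orthogonal to $[W,\f w^\perp]$. Thus $\f h^\perp=\f w^\perp\oplus[W,\f w^\perp]_{\f l}$. This shows $[\f e,\f h^\perp]\subset\f h$. Since $[W,\f w^\perp]\subset\f h^\perp$, it also shows that $\f h^\perp=\f w^\perp+[W,\f w^\perp]$. So $\f h^\perp$ is generated by $\f e$ as an $\f h$-module. The set $\{Y\in\f h^\perp:[Y,\f h^\perp]\subset\f h\}$ is a submodule containing $\f e$, and the claim follows.

Consequently $\f t=\f h+\f h^\perp$ is a subalgebra with $\f t^\perp\subset\f t$, and it contains all $\f s_i(x)$. If $\f t\ne\f g$, then Lemma \ref{lem:cois} and \eqref{eq:desc} show that all $e_i(x)$ are horizontal for one projection $\pi_z$. This is the first alternative.

If $\f t=\f g$, then $\f g=\f h\oplus\f h^\perp$. The map $\sigma$ equal to $1$ on $\f h$ and to $-1$ on $\f h^\perp$ is an automorphism preserving the form. It induces an involutive isometry of $\bM$; let $\Sigma$ be its fixed set. Write $x=\exp_yv$ with $y\in\Sigma$ and $v\in\f p_y\cap\f h^\perp$. By \eqref{eq:hq}, $e_i(x)$ lies in $\f p_x\cap\f p_{\sigma x}$. It is therefore fixed by $\theta_x\theta_{\sigma x}=\exp(4\ad v)$, and commutes with $v$. Moreover $v\in\f p_x$ is orthogonal to $A_i^0(x)$. Hence
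\begin{equation}\label{eq:v}
v=\textstyle\sum t_ie_i(x)+v_0,\qquad v_0\in V_{00}(x).
\end{equation}
The commuting involutions $\sigma$ and $\theta_y$ preserve $\f s_i(x)$, and $\f h\cap\f s_i(x)=\R h_i(x)$. So $h_i(x)$ lies in $\f k_y$ in the elliptic case and in $\f p_y$ in the hyperbolic case. By \eqref{eq:hr}, this means $t_i=r_i(x)$. Thus $r_i(x)$ is a singular value of $v$.

At $y$, the differential of $\sigma$ is complex linear on $\C e_i$ in the elliptic case and antilinear in the hyperbolic case. An isometry is holomorphic or antiholomorphic on each irreducible factor. Since the system is connected, $\sigma$ has the same type on all factors.
\end{proof}

\subsection{Cartan's formula}~

\begin{lemma}\label{lem:cartan}
Let $r$ be a Hopf function with $|e|=1$, and let $M$ be a level set with constant principal curvatures. If $r$ is parabolic, the eigenvalues of $S$ on $V_1$ belong to $\{\pm1\}$. Otherwise, if $r>0$ on $M$, they belong to $\{\pm1,\coth r,\tanh r\}$.
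\end{lemma}
\begin{proof}
Take a basis of common eigenvectors of $S$ and $\bar R_e$, with eigenvalues $\lambda$ and $-p^2$, $p\in\{0,1,2\}$. The corresponding Jacobi fields along a normal geodesic are parallel fields multiplied by $j(\tau)=\cosh p\tau+\frac\lambda p\sinh p\tau$, or by $j=1$ if $p=0$. The product of these functions is a constant multiple of
$$
\exp(d\tau)\prod_l\sinh(\tau-\tau_l),\qquad\tau_l\in\C/\pi\sqrt{-1}\,\mathbb Z,
$$
where $d$ is the sum of the $\lambda$ with $\lambda=\pm p$. We claim that every zero $\tau_0$ satisfies
\begin{equation}\label{eq:cartan}
d+\sum_{\tau_l\ne\tau_0}\coth(\tau_0-\tau_l)=0.
\end{equation}

Having constant mean curvature, $M$ is real analytic. We complexify it locally in $G_\C/K_\C$, where the eigenspace decomposition and the Jacobi fields extend holomorphically. The map $x\mapsto\exp_x(\tau_0e)$ has constant rank and positive corank. Its image is a nondegenerate submanifold. The trace of its shape operator, for the velocity of the normal geodesic, is the sum of $j'(\tau_0)/j(\tau_0)$ over the $j$ with $j(\tau_0)\ne0$. This is the left side of \eqref{eq:cartan}, since $\coth(\pi\sqrt{-1}/2)=0$. The zeros of each $j$ are simple, so as $x$ runs through a fibre, these velocities fill an open subset of the complex unit sphere of a normal space of dimension at least two. A linear function which is constant on such a set vanishes. This proves \eqref{eq:cartan}.

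The real part of $\coth\zeta$ has the sign of $\operatorname{Re}\zeta$. Apply \eqref{eq:cartan} to zeros with largest and with smallest real part. We conclude that, if there is any zero, then $d=0$ and all zeros have the same real part.

In the parabolic case $S=2$ on $JA$. By \eqref{eq:V1}, $J$ maps the $(-1)$-eigenspace of $S|_{V_1}$ into the $1$-eigenspace. Hence $d>0$, and there is no zero. In the other cases the function $j$ belonging to $Je$ has zeros with real part $-r$. An eigenvalue $\lambda\ne\pm1$ on $V_1$ then equals $-\coth\tau_0$ with $\operatorname{Re}\tau_0=-r$, so it is $\coth r$ or $\tanh r$.
\end{proof}

\section{Proofs of Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3}}\label{sect:5}

\subsection{The proof of Theorem \ref{thm:1}}~

The hypersurfaces in (1) are Hopf, since every curve in $\C H^1$ is. The functions in (2) are Hopf functions by Section \ref{sect:3}. The tripotents coming from different $B_j$ are orthogonal. The condition on the centres says that they lie in $V_0(c_z)$, so they are also orthogonal to the tripotent of the horospherical function. By Lemma \ref{lem:leaf}, the level sets are Hopf.

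Now let $M$ be Hopf. We treat the two cases of Proposition \ref{prop:reeb}.

\smallskip
{\bf Case 1}: $N$ is a multiple of a minimal tripotent $e$, and $SJ+JS=0$ on $\mathcal C$.

Construct $\mathcal P$ over $M$ as in Subsection \ref{sect:4.2}. Then $\f w_g=\f l\oplus\R h_g\oplus W_g$, where $h_g\in\f s=\f s(e)$ may now vary. Equation \eqref{eq:V1} holds for every value of $\beta$. So $W_g$ is $\f s$-invariant, that is, $W_g=\R^2\otimes R_g$, and $W_g^\perp\cap\odd=W_g$.

Consider the odd part of \eqref{eq:MC}. Let $X=f\otimes u$ and $Y=f'\otimes u'$ be elements of $W_g$ with $f,f'$ independent. Then $\delta_XY=\delta_YX$ lies in both $f'\otimes(U/R_g)$ and $f\otimes(U/R_g)$, so it vanishes. Thus $W_g$ is stationary in the directions of $W_g$. In a direction $X\in\f l\oplus\R h_g$ its derivative is $-\ad X$. As in Proposition \ref{prop:rad}, $g\mapsto W_g$ has constant rank. On its fibre through $1$, the image of $\omega$ contains $W$ and lies in
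$$
\f t=\f l_W\oplus\f s\oplus W.
$$
The Maurer--Cartan equation on this fibre gives $[W,W]\subset\f t$. So $\f t$ is a subalgebra, $\mathcal P\subset G_{\f t}G_{\f l}$ near $1$, and all $\f s(e(x))$ lie in $\f t$. Moreover $\f t^\perp=W\oplus[W,W]_{\f l}\subset\f t$.

If $V_1(e)\ne0$, then $\f t\ne\f g$. By Lemma \ref{lem:cois} and \eqref{eq:desc}, $M$ is locally the preimage of a hypersurface of the same kind in a proper boundary component. Repeating this, we reach a space in which $V_1(e)=0$. There $\C e$ is tangent to a factor $\C H^1$, and we obtain (1).

\smallskip
{\bf Case 2}: $M$ lies in a leaf of a Hopf system with at most one parabolic member.

Divide the nonparabolic members into maximal connected subsystems. Each subsystem is pulled back from the product of those irreducible factors in which its tripotents have a nonzero component. Different subsystems use different factors. So we may study each of them on its own product of factors.

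Suppose first that a subsystem is not a single function with minimal tripotent. Its members are positive; for a single function this follows from $\beta S=4$ on $JA^0\neq0$. Lemma \ref{lem:rigid} and Proposition \ref{prop:rad} apply, and their hypotheses persist when we pass to a boundary component. By induction on the dimension, the subsystem is the pullback of a family of radial functions under a boundary projection.

Suppose next that the subsystem is a single function $r$ with minimal tripotent, on an irreducible factor. By \eqref{eq:transport}, $\Psi$ maps the section $x\mapsto(x,e(x),r(x))$ onto $\Ad(\mathcal P)\Psi(o,e,r(o))$. By Example \ref{ex:leg}, the maps $g\mapsto\Ad(g)[E_\pm]$ are tangent to the contact distribution. Label $f_\pm$ so that $E_\pm f_\pm=0$. By \eqref{eq:Upm}, the images of the differentials of these maps are the translates of $[W_g,E_\pm]=f_\pm\otimes U_\mp$. In the hyperbolic case we take real points, and these are real spaces of dimension $\frac12\dim U$. In the elliptic case $W_g$ projects onto each summand of \eqref{eq:Upm}, and they are complex spaces of complex dimension $\frac12\dim U$. So the maps have constant rank, and their images are real, respectively complex, Legendrian submanifolds. The section lies in the corresponding $\Psi^{-1}(\mathcal L)$ and is open in it by dimension. Thus $r$ is a Legendre function.

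Finally, let $r_i$ be the parabolic member, if there is one, and put $z(x)=\lim_{t\to\infty}\exp_x(-te_i)$. This map is constant along the integral curves of $e_i$, which are transversal to $M$. So it has constant rank near each point of an open dense subset of $M$; let $Z$ be its local image. For the single function $r_i$, with the grading of $\ad e_i$, equation \eqref{eq:w} becomes
\begin{equation}\label{eq:wpar}
\f w_g=\f g^{-2}\oplus(\f g^0\cap e_i^\perp)\oplus W_g,
\end{equation}
while $\f q_{z(o)}=\f g^{-2}\oplus\f g^{-1}\oplus\f g^0$. Hence $Z$ is tangent to the canonical distribution. Since $\grad r_i=\grad b_{z(x)}$ at $x$, the function $r_i(x)-b_{z(x)}(x)$ has differential $-\partial_zb\circ dz$. So it has the form $\varphi(z(x))$, and $d\varphi+\partial_zb=0$ at $z(x)$. Thus $r_i$ is horospherical.

It remains to verify the condition on the centres. By \eqref{eq:wpar}, $\ker dz$ contains $V_0(e_i)$ and the $1$-eigenspace of $S_i$ on $V_1(e_i)$. Let $r_j$ be another member. By Lemma \ref{lem:Vij}, $\ker dz\supset V_2(e_j)\oplus V_1(e_j)$. So $z$ restricts to a submersion onto $Z$ on each submanifold $\exp_xV_0(e_j)$. On this submanifold $\f s_j$ is constant, because $V_0(e_j)\subset\f l\subset\f w_g$ for the single function $r_j$. At every point $x'$ we have $\f s_j(x')\subset\f q_{z(x')}$. It follows that $\f s_j(x)\subset\f q_z$ for all $x$ near $o$ and all $z\in Z$ near $z(o)$. By \eqref{eq:desc}, $r_j$ is constant along the fibres of all these $\pi_z$.

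This proves Theorem \ref{thm:1}.

\subsection{The proof of Theorem \ref{thm:2}}~

The listed hypersurfaces are homogeneous and Hopf by Section \ref{sect:3}. Conversely, let $M$ be Hopf with constant principal curvatures. It is real analytic, so it suffices to identify an open part.

As $\alpha$ is constant, \eqref{eq:dalpha} shows that $N$ is a multiple of a tripotent $e$. We rescale the metric so that $N=e$, and take $\alpha\geq0$. By Step 4 of Proposition \ref{prop:reeb}, $M$ is locally a level set of a Hopf function $r$, which is analytic. Since $S$ commutes with $\bar R_e$, all nearby level sets have constant principal curvatures. In the nonparabolic cases we work at a point $o$ with $r(o)>0$.

For $X,Y,Z\in W_g$ put $C(X,Y,Z)=\ip{(XS)Y_{\f p}}{Z_{\f p}}$, where $XS$ is the derivative of the function $S$ on $\mathcal P$. We have $\delta_XY=-[e,(XS)Y_{\f p}]$, so $C$ is totally symmetric by \eqref{eq:MC}, and rigidity means $C=0$. Identify $W_g$ with $V_1$ by $X\mapsto X_{\f p}$, and let $T_\lambda$ be the eigenspaces of $S$ on $V_1$. The eigenvalues are constant, so $C$ vanishes whenever two arguments lie in the same $T_\lambda$. Note that $T_{\pm1}$ corresponds to $W_g\cap\f g^{\mp1}$.

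\smallskip
{\bf Case 1}: $r$ is parabolic.

By Lemma \ref{lem:cartan}, $V_1=T_1\oplus T_{-1}$. Hence $C=0$ and $W=[e,W]=W^\perp\cap\odd$. By \eqref{eq:MC} and \eqref{eq:wpar}, $[W,W]$ is orthogonal to $\f g^{-2}$, so $[\f g^{-2},W]\subset W$. Put $\f g'=\f g^0\cap e^\perp$. We argue as at the start of Proposition \ref{prop:rad}, with $\f g'$ in place of $\f l$. We find that $\f h=\f g^{-2}\oplus\f g'_W\oplus W$ is a subalgebra, and $\mathcal P=G_{\f h}G_{\f g'}$ near $1$. Thus all $e(x)$ lie in $\f h^\perp$, that is, $r$ is invariant under $\f h$.

The subalgebra $\f t=\f h\oplus\R e$ satisfies
$$
\f t^\perp=\f g^{-2}\oplus W\oplus[W\cap\f g^1,W\cap\f g^{-1}]\subset\f t,\qquad[\f t,\f t^\perp]=\f t^\perp.
$$
By Lemma \ref{lem:cois}, $\f t$ is parabolic. So $\f h\supset[\f t,\f t]$ contains the algebra $\f n$ of an Iwasawa decomposition $\f k\oplus\f a\oplus\f n$ at $o$. Along the flat $\exp(\f a)o$, the tripotent $e$ is orthogonal to $\f n$. It therefore lies in $\f a$, and is constant. By the computation in Example \ref{ex:solv}, $e=-c_I$ for some $I$. This gives (1).

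\smallskip
{\bf Case 2}: $r$ is not parabolic.

We first prove that $r$ is rigid. By Lemma \ref{lem:rigid} we may assume that $e$ is minimal. Let $Y_g\in W_g\cap\f g^{-1}$ be a vector field on $\mathcal P$, and note that $C(Y,T_1,\cdot)=0$. So $T_1$ is constant along the integral curves of $Y$. So is $T_{-1}$, which equals $JT_1$ by \eqref{eq:V1}. We choose $Y_g$ to be the orthogonal projection of a fixed vector to $W_g\cap\f g^{-1}$, for some fixed positive definite inner product. Then the flow of $Y$ is $\phi_\tau(g)=g\exp(\tau Y_g)$. For $X\in W_g$ we obtain
$$
\omega(d\phi_\tau X)=\exp(-\tau\ad Y_g)X+\int_0^\tau\exp(-t\ad Y_g)(dY(X))\,dt\ \in\ \f w_{\phi_\tau(g)}.
$$
This is polynomial in $\tau$, and its component in $\f g^1$ is constant.

For $y_\pm\in V_1$, the vector $(1+\ad e)y_++(1-\ad e)y_-\in\f g^1\oplus\f g^{-1}$ lies in $W$ if and only if
\begin{equation}\label{eq:cayley}
(1-S)y_-=(1+S)y_+.
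\end{equation}
Apply this to the odd part of $\omega(d\phi_\tau X)$. It shows that, on the fixed space $V_1\ominus(T_1\oplus T_{-1})$, the operator $\Theta=(1+S)(1-S)^{-1}$ is polynomial in $\tau$. But $\Theta$ is symmetric with constant eigenvalues, so it is constant. Therefore $C(T_1,\cdot,\cdot)=0$. Exchanging $\f g^1$ and $\f g^{-1}$ gives $C(T_{-1},\cdot,\cdot)=0$. By Lemma \ref{lem:cartan} at most two eigenspaces remain, so $C=0$.

Now apply Proposition \ref{prop:rad}. If $r$ is a pullback, the principal curvatures downstairs are among those upstairs, so they are constant and we can repeat the argument. We arrive at a boundary component $B$ on which $r$ is a radial function of an involution $\sigma$, and $e$ has a component in every factor. By \eqref{eq:v}, $x=\exp_yv$ with $v=re+v_0$ and $v_0\in V_0(e)$.

We show that $v_0=0$, using $x$ as base point. As $\sigma e=-e$ everywhere, the fixed algebra of $\sigma$ preserves $r$, so it lies in $\f w$. By dimension, $W$ is the graph of $\sigma:\f g^1\to\f g^{-1}$. Hence $T_{\pm1}=0$, and \eqref{eq:cayley} identifies $\theta_x\sigma|_{\f g^1}$ with $-\Theta$. Lemma \ref{lem:cartan} gives $\Theta^2=\exp(4r)$, whereas $(\theta_x\sigma)^2=\exp(4\ad v)$. So $\ad v_0=0$ on $\f g^1$. If $c$ were a spectral tripotent of $v_0$, then $V_1(e)\cap V_1(c)\ne0$, and $\ad v_0$ would not vanish on $\f g^1$. Thus $v_0=0$.

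It follows that $r$ is the distance to $\Sigma$, and that an open set of normal vectors consists of multiples of tripotents. An abelian subspace contains only finitely many tripotents, so the normal space has rank one. If $B$ is reducible, this forces $\sigma$ to exchange two factors of rank one, with no other factor present. Thus $(B,\Sigma)$ appears in Example \ref{ex:tube}. By analyticity, $r^2$ is the squared distance to $\Sigma$ on the whole domain of $r$. If $r>0$ on $M$, we obtain (3). If $r=0$ on $M$, then $\Sigma$ is a real hypersurface, hence a geodesic in $\C H^1$, and we obtain (2).

This proves Theorem \ref{thm:2}.

\subsection{The proof of Theorem \ref{thm:3}}~

Let $M^+\subset M$ be the open set where $S-\sqrt{-\bar R_N}$ is positive definite for one choice of $N$. It contains any point of $M$ farthest from a given point, by comparison with the geodesic sphere.

Consider a point of $M^+$ at which Proposition \ref{prop:reeb} applies. Since $S$ is invertible, \eqref{eq:da} shows that $s=\operatorname{rank}\bM\ge2$, so we are in its case (2). From $SJe_i=\alpha Je_i$ and $\sqrt{-\bar R_N}Je_i=2a_iJe_i$ we get $\beta_i>2$. Thus the system is connected and all its members are elliptic. It is not a pullback, because proper boundary components have smaller rank. By Lemma \ref{lem:rigid} and Proposition \ref{prop:rad}, it is radial. So $x=\exp_yv$, where $v=\sum r_ie_i$ lies in the maximal abelian subspace $\f a=\sum\R e_i$, which is normal to $\Sigma$.

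Suppose that $\dim\Sigma>0$. The space $T_y\Sigma$ is invariant under $(\ad\f a)^2$, so it contains a nonzero vector $X$ in the subspace of $\f p_y$ belonging to some restricted root $\chi$. The Killing field $X$ preserves the $r_i$, and gives the principal curvature $\chi(N)\tanh\chi(v)$. On the same direction $\sqrt{-\bar R_N}=|\chi(N)|$, which contradicts $x\in M^+$. Hence $\Sigma=\{y\}$, and $M$ lies locally in a level set of $\Phi_y$.

The centre is
$$
y=\exp_x\big(-\tfrac12\operatorname{artanh}(2N/\alpha)\big),
$$
where $\operatorname{artanh}$ is the odd power series in the triple product. At the points considered, $\alpha-2\max a_i$ is at least the smallest eigenvalue of $S-\sqrt{-\bar R_N}$. By continuity this holds throughout $M^+$, so the formula defines a smooth map on $M^+$. Both $y$ and $\Phi_y(x)$ are locally constant on an open dense subset. So each component of $M^+$ is mapped into one sphere $\Gamma$ of Example \ref{ex:sph}.

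On $\Gamma$, with the outward normal, $S-\sqrt{-\bar R_N}$ has a positive lower bound. Indeed, at $\exp_yv$ with $v=\sum t_jc_j$ regular, $N$ is a positive multiple of $\sum\tanh(2t_j)c_j$. On $\f a\ominus\R N$, the second fundamental form is the Hessian of $\sum\log\cosh2t_j$ divided by the length of its gradient, and $\bar R_N=0$. On the space of a root with $\chi(v)>0$, the difference equals $\chi(N)(\coth\chi(v)-1)$. The roots have the form $\pm t_i\pm t_j$, $\pm t_i$ or $\pm2t_i$, so $\chi(N)/\chi(v)$ has a positive lower bound on $\Gamma$. This gives the bound at regular points, and hence everywhere.

Consequently each component of $M^+$ is closed, and $M^+=M$. The immersion is then a covering of the simply connected manifold $\Gamma$, and hence a diffeomorphism onto it.

This proves Theorem \ref{thm:3}.

\end{document}
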